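# Sharp finite-time uncertainty bound for the quantum detection probability

Claude

*Autonomous unpublished manuscript*

**Abstract.** A quantum system is probed every $\tau$ time units for the state $|d\rangle$. The known uncertainty relation between the detection probability and the energy fluctuations in $|d\rangle$ needs infinitely many attempts, and close energy levels can make this limit arbitrarily slow. We prove that $n$ attempts give $\Delta P_n\,(\mathrm{Var}[H]_d+\epsilon^2)\ge|\langle d|[H,D]|\psi_{\rm in}\rangle|^2$, where $D=|d\rangle\langle d|$. For fast sampling $\epsilon^2\simeq m^2/(n\tau^2)$, where $m+1$ is the number of levels seen by the detector. No level spacing enters. The correction is asymptotically optimal, including its prefactor, and the known relation follows as $n\to\infty$. We deduce finite-time path-counting and symmetry bounds. The proof also establishes the asymptotic form of a conjecture of Erdélyi on exponential sums.

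---

Repeated projective measurements define a quantum version of the first-passage problem [1–3]. In a finite system the Hilbert space splits into a bright and a dark part, and the total detection probability $P_{\rm det}$ is the weight of the initial state in the bright part [1,4]. Thiel, Mualem, Kessler and Barkai [5] turned this fact into the uncertainty relation

$$\Delta P\;\mathrm{Var}[H^s]_d\ \ge\ |\langle d|[H^s,D]|\psi_{\rm in}\rangle|^2,\qquad \Delta P=P_{\rm det}-|\langle d|\psi_{\rm in}\rangle|^2 . \tag{1}$$

They also showed that $P_{\rm det}\le1/\nu$ when $\nu$ nodes are equivalent to the initial one. Ref. [6] added versions based on the propagator and on dark states.

These results concern an infinite measurement record, whereas experiments stop early [7]. The difference matters because two levels a small distance $\Delta E$ apart create a mode with decay rate of order $(\tau\Delta E)^2$. Such modes produce diverging mean detection times [8] and algebraic tails in chaotic ensembles [9]. Finite records were studied in Ref. [10] for the return problem near resonances. We know of no finite-time version of Eq. (1) that is independent of the level spacings.

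Here we derive one and show that it is asymptotically optimal. The idea is to use the finite record as a scalar product. The Hamiltonian is almost self-adjoint in this scalar product, and its defect is controlled by how well the next detection amplitude can be predicted from the earlier ones.

***Model.*** Let $H$ act on a finite-dimensional space, with $\hbar=1$, $U=e^{-i\tau H}$ and $Q=1-D$. Detection is attempted at times $0,\tau,\dots,n\tau$ until the first click. The amplitudes and probabilities are [3]

$$\varphi_k=\langle d|(UQ)^k|\psi_{\rm in}\rangle,\qquad P_n=\sum_{k=0}^n|\varphi_k|^2,\qquad \Delta P_n=\sum_{k=1}^n|\varphi_k|^2 . \tag{2}$$

The attempt at time zero accounts for the term subtracted in Eq. (1). It has no effect when $\langle d|\psi_{\rm in}\rangle=0$.

The bright space $\mathcal H_B=\mathrm{Span}\{H^k|d\rangle\}$ contains one state for each level that overlaps with $|d\rangle$. Let these levels be $E_0,\dots,E_m$, with $m\ge1$, and let them lie in an interval $I$ of length $W$. For now we assume $\alpha=\tau W/2<\pi$, so the phases $\zeta_j=e^{-i\tau E_j}$ are distinct and $\Delta P_n$ increases to $\Delta P$. We set

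$$\Gamma=\frac{\alpha}{\tau\sin\alpha},\qquad \rho=\begin{cases}1,&\alpha\le\pi/2,\\ \sin\alpha,&\alpha>\pi/2.\end{cases}$$

***Uncertainty relation.*** Define

$$\delta^2=e^{c_mm^2/n}-1,\qquad c_m=\min\{3,\,1+Cm^{-1/3}\},\qquad \epsilon=\frac{\Gamma\delta}{1-\delta/\rho}, \tag{3}$$

where $C$ is an absolute constant. Suppose $n$ is large enough that $\delta<\rho$. Our main result is that, for every initial state and every real polynomial $f$,

$$\boxed{\ \Delta P_n\left(\mathrm{Var}[f(H)]_d+\epsilon_f^2\right)\ \ge\ |\langle d|[f(H),D]|\psi_{\rm in}\rangle|^2\ } \tag{4}$$

with

$$\epsilon_f=\sum_{p\ge1}\frac{\epsilon^p}{p!}\max_I|f^{(p)}| . \tag{5}$$

For $f(H)=H$ this is simply $\epsilon_f=\epsilon$. The finite record thus acts like an extra energy uncertainty $\epsilon$, and Eq. (5) propagates that error through $f$.

Any larger $\delta<\rho$ is also allowed. One may therefore take $c_m=3$ and replace $m$ by an upper bound, so no diagonalization is needed. With $f(H)=H^s$ and $n\to\infty$, Eq. (4) becomes Eq. (1).

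The correction cannot be reduced to leading order. Suppose Eq. (4) with $f(H)=H$ holds for all systems with given $m$, $W$ and $\tau$ when $\epsilon$ is replaced by some $\epsilon_*\ge0$. Appendix D shows that

$$\epsilon_*\ \ge\ \Gamma\frac{m}{\sqrt n}\Big(1-C_\alpha\frac{m^2}{n}\Big)\qquad\text{for } n\ge C_\alpha m^2, \tag{6}$$

where $C_\alpha$ depends only on $\alpha$. The ratio of $\epsilon$ to this lower bound tends to one as $m\to\infty$ and $n/m^2\to\infty$.

***Path-counting approach.*** Let $H$ be the adjacency matrix of a graph. The walker starts on a node $r$ at distance $\xi\ge1$ from $d$, and $\mathcal N$ shortest paths join the two nodes. Take for $f$ the Chebyshev polynomial $T_\xi$ rescaled to $I$. Only its leading coefficient connects $r$ to $d$, so

$$\langle d|f(H)|r\rangle=\tfrac12(4/W)^\xi\mathcal N,\qquad \mathrm{Var}[f(H)]_d\le1 .$$

Every derivative of $T_\xi$ on $[-1,1]$ is largest at $1$. Hence

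$$\epsilon_f=T_\xi(1+2\epsilon/W)-1\le\cosh\big(2\xi\sqrt{\epsilon/W}\big)-1 .$$

Choose $\tau=\pi/W$ and $n\ge30m^2\xi^4$. Then $\delta\le1/(3\xi^2)$, $\epsilon\le W/(4\xi^2)$ and $\epsilon_f\le\cosh1-1$. Eq. (4) gives

$$P_n(r)\ \ge\ \frac{\mathcal N^2}{6}\Big(\frac4W\Big)^{2\xi}. \tag{7}$$

For example, on any connected graph with $N$ nodes and degrees at most three, $30N^2\xi^4$ attempts at $\tau=\pi/6$ detect the walker with probability at least $\frac16(4/9)^\xi$. The number of attempts is polynomial however small the spectral gaps are.

***Upper bound from symmetry.*** The bound $P_n\le P_{\rm det}\le1/\nu$ carries over from Ref. [5], and we can say how fast $P_{\rm det}$ is approached. Write the bright part of $|\psi_{\rm in}\rangle$ as $f(H)|d\rangle$, with $f$ possibly complex, and let

$$\gamma_f=\max_{j\ne k}\frac{|f(E_j)-f(E_k)|}{|\zeta_j-\zeta_k|}\le\Gamma\max_I|f'| . \tag{8}$$

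The inequality holds because $x/\sin x$ increases on $(0,\pi)$. Let $R_n=\|(QU)^{n+1}|d\rangle\|^2$ be the probability that a particle released from $|d\rangle$ evades the next $n+1$ attempts. Appendix A shows that

$$0\le P_{\rm det}-P_n\le\gamma_f^2R_n\le\frac{m\,\gamma_f^2}{n+1}. \tag{9}$$

Whenever the symmetry bound is attained, this encloses $P_n$ between $1/\nu-m\gamma_f^2/(n+1)$ and $1/\nu$.

***Ring.*** Take an even number $L$ of sites, $0<\xi<L/2$ and $\tau=\pi/4$. Here $W=4$, $m=L/2$ and $\Gamma=2$. For odd $\xi$, the path-counting bound of Ref. [5] is $1/\binom{2\xi}{\xi}$ after infinitely many attempts. Eq. (7) gives $1/6$ after finitely many.

The bright part of $|d+\xi\rangle$ is $T_\xi(H/2)|d\rangle$, so $\gamma_f\le\xi^2$. Eq. (9) then yields

$$\frac12-\frac{L\xi^4}{2(n+1)}\le P_n\le\frac12 ,$$

a finite-time form of the exact value found in Ref. [5].

***Proof of Eq. (4).*** The dark part of $|\psi_{\rm in}\rangle$ contributes to neither side, so we work in $\mathcal H_B$. Put

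$$A=QUQ,\qquad Y=A^n,\qquad M=M_n=1-Y^\dagger Y .$$

Then $P_n=\langle\psi_{\rm in}|M|\psi_{\rm in}\rangle$ and $M|d\rangle=|d\rangle$.

The condition $\delta<\rho$ implies $n>m^2$, and $M$ is positive definite for $n\ge m$. Indeed, $\varphi_0=\dots=\varphi_m=0$ forces $\langle d|U^k|\psi_{\rm in}\rangle=0$ for $0\le k\le m$. This is a nonsingular Vandermonde system, so $|\psi_{\rm in}\rangle=0$.

Let $F=f(H)$ and $|\beta\rangle=QF|d\rangle$. The right side of Eq. (4) is $|\langle\beta|\psi_{\rm in}\rangle|^2$, and $\langle\beta|\beta\rangle=\mathrm{Var}[F]_d$. By the Cauchy–Schwarz inequality, the smallest admissible correction to the variance is exactly

$$\mathcal E_f^2=\langle d|F(M^{-1}-1)F|d\rangle . \tag{10}$$

We must show that $\mathcal E_f\le\epsilon_f$.

Introduce the scalar product $(x,y)=\langle x|M|y\rangle$, whose adjoint is $X^\star=M^{-1}X^\dagger M$. Orthonormalize the energy eigenvectors in this product. In the resulting basis every function of $H$ is upper triangular. Let $\eta_f$, $\eta_H$ and $\eta_U$ be the Hilbert–Schmidt norms of the strictly upper parts of $F$, $H$ and $U$. These are departures from normality in the sense of Henrici [11].

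The operator $Z=F-F^\star$ is anti-self-adjoint, and $\mathrm{tr}\,Z^\star Z=2\eta_f^2$. Also $Z|d\rangle=(1-M^{-1})F|d\rangle$, so $(d,Zd)=0$. In an orthonormal basis starting with $|d\rangle$, the first row and column of $Z$ have equal norm and their common entry vanishes. Therefore

$$\eta_f^2\ge(Zd,Zd)=\langle d|F(M^{-1}-2+M)F|d\rangle=\mathcal E_f^2-\|YF|d\rangle\|^2 .$$

Appendix A bounds the last term by $\gamma_f^2R_n$, which gives

$$\mathcal E_f^2\le\eta_f^2+\gamma_f^2R_n . \tag{11}$$

For the propagator the defect can be computed exactly. One more attempt changes $M$ into

$$M_{n+1}=D+QU^\dagger MUQ=M+|\chi\rangle\langle\chi|,\qquad\langle\chi|=\langle d|(UQ)^{n+1}.$$

Using $M^{-1}=D+QM^{-1}Q$, we find

$$\mathrm{tr}\,U^\star U=\langle d|U^\dagger MU|d\rangle+\mathrm{tr}\,M^{-1}(M_{n+1}-D)=m+1-R_n+\langle\chi|M^{-1}|\chi\rangle .$$

The triangular form gives $\mathrm{tr}\,U^\star U=m+1+\eta_U^2$. Hence

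$$\eta_U^2+R_n=\langle\chi|M^{-1}|\chi\rangle=\sup_{\psi_{\rm in}}\frac{|\varphi_{n+1}|^2}{\Delta P_n}. \tag{12}$$

Appendix C shows that this supremum is at most $\delta^2$. Appendix B shows that $\eta_f\le\epsilon_f\eta_U/\delta$. Eqs. (3), (5) and (8) give $\gamma_f\le\epsilon_f/\delta$. Inserting these bounds into Eq. (11),

$$\mathcal E_f^2\le\frac{\epsilon_f^2}{\delta^2}\,(\eta_U^2+R_n)\le\epsilon_f^2 .\qquad\blacksquare$$

***Features of Eq. (4).*** First, the condition $\alpha<\pi$ costs nothing in the limit $n\to\infty$. For any $\tau$, write $U=e^{-i\tau H_F}$ with the branch cut placed in a gap of the spectrum of $U$. Eq. (4) applies to $H_F$. Unless $\tau$ is resonant, $H^s$ is a real polynomial in $H_F$, so Eq. (1) follows for all nonresonant $\tau$. At finite $n$, Eq. (6) shows that the divergence of $\Gamma$ at $\alpha=\pi$ is real.

Second, the bound on Eq. (12) is a statement about exponential sums. For $x(t)=\sum_{j=1}^ma_je^{\mu_jt}$ with $\mathrm{Re}\,\mu_j\ge0$, Appendix C gives

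$$|x(0)|\le\big(1+O(m^{-1/3})\big)\,m\,\|x\|_{L^2[0,1]} . \tag{13}$$

Building on Halász [12], Kós [13] obtained the factor $2m$. Denisov [14] and Erdélyi [15] reduced it to $\pi m/2$, the value still used in recent work [16]. Erdélyi showed that it cannot be below $m$. He conjectured that $m$, or at least $(1+o(1))m$, is correct. Eq. (13) proves the second form. We do not determine the exact constant at fixed $m$.

***Large systems.*** When $n<m^2$, an additive bound remains. Split $\langle\beta|\psi_{\rm in}\rangle=\langle\beta|M|\psi_{\rm in}\rangle+\langle\beta|Y^\dagger Y|\psi_{\rm in}\rangle$. The Cauchy–Schwarz inequality and Appendix A give, for every $n$,

$$|\langle d|[F,D]|\psi_{\rm in}\rangle|\le\sqrt{\Delta P_n\,\mathrm{Var}[F]_d}+\gamma_f\sqrt{R_n}. \tag{14}$$

Here the system size enters through the measurable quantity $R_n\le m/(n+1)$. A matrix element of order one is therefore detected after order $m$ attempts, at fixed $\gamma_f$ and variance. Exponentially small matrix elements, as in Eq. (7), call for Eq. (4).

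In summary, stopping after $n$ attempts adds about $\Gamma^2m^2/n$ to the energy variance in the uncertainty relation, and in the worst case this addition is necessary. Nearly dark modes can delay convergence to $P_{\rm det}$ indefinitely, but they cannot delay the part of $P_{\rm det}$ that the uncertainty relation guarantees.

## Appendix A: Survival of bright states

Let $Y=Y_n=A^n$, with $Y_0=Q$, and let $F=f(H)$ with $f$ possibly complex. In this appendix all norms refer to the ordinary scalar product.

Choose the energy basis of $\mathcal H_B$ so that $|d\rangle$ has real components. Then $U$, $F$, $Q$ and $Y$ are symmetric matrices, so $YF|d\rangle$ and $\langle d|FY$ have equal norm. Since $YD=DY=0$, the off-diagonal blocks of $[Y,F]$ are $YFD$ and $-DFY$. Thus

$$\|[Y,F]\|_{\rm HS}^2\ge2\|YF|d\rangle\|^2 .$$

For $F=U$ the diagonal blocks vanish, because $YUQ=QUY$. Hence $\|[Y,U]\|_{\rm HS}^2=2R_n$.

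The entries of $[Y,F]$ are $Y_{jk}[f(E_k)-f(E_j)]$, so $\|[Y,F]\|_{\rm HS}\le\gamma_f\|[Y,U]\|_{\rm HS}$. This proves

$$\|YF|d\rangle\|^2\le\gamma_f^2R_n .$$

The left side equals $P_{\rm det}-P_n$ when $F|d\rangle$ is the bright part of the initial state.

Finally, $R_n=\|Y_n\|_{\rm HS}^2-\|Y_{n+1}\|_{\rm HS}^2$ is nonincreasing and its sum is at most $\|Q\|_{\rm HS}^2=m$. Therefore $R_n\le m/(n+1)$. The sum rule behind this step is the quantized mean return time of Ref. [2].

## Appendix B: From the propagator to the Hamiltonian

Shift the energies so that $I=[-W/2,W/2]$, and work in the triangular basis of the main text. Write $H=\Lambda+K$, with $\Lambda$ diagonal and $K$ strictly upper triangular. Put $U_0=e^{-i\tau\Lambda}$, so that $\|U-U_0\|_{\rm HS}=\eta_U\le\delta$. The integral formula for the logarithm gives

$$-i\tau K=\int_0^\infty(U_0+t)^{-1}(U-U_0)(U+t)^{-1}\,dt .$$

Let $\varrho(t)=|t+e^{i\alpha}|\ge\rho$. The two resolvents have norms at most $1/\varrho$ and $1/(\varrho-\eta_U)$. Since $\int_0^\infty\varrho^{-2}dt=\alpha/\sin\alpha$,

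$$\eta_H\le\frac{\Gamma\eta_U}{1-\eta_U/\rho}\le\epsilon\,\frac{\eta_U}{\delta}.$$

For $j<k$, the entries of a function of a triangular matrix are [17, Theorem 4.11]

$$f(H)_{jk}=\sum_{j=j_0<\dots<j_p=k}f[E_{j_0},\dots,E_{j_p}]\,K_{j_0j_1}\cdots K_{j_{p-1}j_p}.$$

Each divided difference is at most $\max_I|f^{(p)}|/p!$ in modulus. Take absolute values entrywise and use the submultiplicativity of the Hilbert–Schmidt norm. Because $\eta_U/\delta\le1$,

$$\eta_f\le\sum_{p\ge1}\frac{\eta_H^p}{p!}\max_I|f^{(p)}|\le\epsilon_f\frac{\eta_U}{\delta}.$$

## Appendix C: Predicting the next amplitude

For $k\ge1$ we have $\varphi_k=\langle d|UA^{k-1}Q|\psi_{\rm in}\rangle$. Here $A$ acts on the $m$-dimensional space $Q\mathcal H_B$. Its eigenvalues satisfy $|\lambda_j|<1$, because $M>0$. Put $\Phi(z)=\prod_j(1-\lambda_jz)$.

Let $q$ be a polynomial of degree at most $n'=n-m$ with $q(0)=1$, and write $\Phi q=\sum_kG_kz^k$. The Cayley–Hamilton theorem gives $\sum_{k=0}^nG_k\varphi_{n+1-k}=0$. Therefore

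$$|\varphi_{n+1}|^2\le\big(\|\Phi q\|_2^2-1\big)\Delta P_n ,$$

where $L^p$ norms refer to $d\theta/2\pi$ on the unit circle. It suffices to find $q$ with

$$\log\|\Phi q\|_2^2\le c_mm^2/n\qquad\text{for }n\ge m^2. \tag{C1}$$

*The constant 3.* This is the known construction of Refs. [12–15]. For each $k\ge1$ there is a polynomial $P$ of degree at most $k$ with $P(0)=1$, $P(1)=0$ and [18]

$$\max_{|z|\le1}|P|=\sec^{k+1}\frac{\pi}{2(k+1)} .$$

Take $k=\lfloor n/m\rfloor$ and $\Phi q=\prod_jP(\lambda_jz)$. Since $\log\sec y\le0.6y^2$ for $0\le y\le\pi/4$, we get $\log\|\Phi q\|_2^2\le3m/(k+1)\le3m^2/n$.

*The sharp constant.* We first majorize $|\Phi|$ by a function whose phase varies slowly enough, and then convert its reciprocal into a polynomial. The profile below is familiar from the Erdős–Turán problem [19]. The conversion follows the pattern of Toeplitz-kernel multiplier theory [20]. All needed estimates are proved here, with $C$ denoting varying absolute constants.

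Set

$$\sigma=C_1m^{-1/3},\qquad\kappa=\sigma n',\qquad g=\frac{2m}{n'-\kappa},$$

where $C_1$ is fixed below. Bounded $m$ is covered by the constant 3, so we may assume $\sigma\le1/2$ and $g\le2$.

**Step 1: a majorant.** On the real line define

$$a(x)=\frac{1-\sqrt{(1-g^2/x^2)_+}}{g},\qquad b(x)=\int_{\min(|x|,g)}^{g}\frac{\sqrt{g^2-y^2}}{gy}\,dy\ \ge0 .$$

Then $\int b=\pi g/2$.

The function $(\sqrt{z^2-g^2}-z)/(gz)$, with the root asymptotic to $z$, is holomorphic in the upper half-plane and decays at infinity. Its boundary value is $\pi\delta_{\rm Dirac}-a-ib'$, with $b'$ a principal value. Its Fourier transform vanishes at negative frequencies. As $a$ and $b$ are even, this means

$$\hat a(k)=\pi-|k|\,\hat b(k).$$

Let $\tilde a$ and $\tilde b$ be the $2\pi$-periodizations, and put $\phi(\theta)=\log|1-e^{i\theta}|+\tilde b(\theta)$. Its mean is $g/4$. The logarithm has Fourier coefficients $-1/(2|k|)$ for $k\ne0$. So the harmonic conjugate of $\phi$ has derivative $\frac12-\tilde a$.

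Using $a\le1/g$ and $a(x)\le g/x^2$, we obtain $\tilde a\le1/g+g/4$. Thus $\frac12-\tilde a\ge-1/g$.

Let $h_0$ be holomorphic in the disk, with real part the harmonic extension of $\phi$ and with $h_0(0)=g/4$. Put $h(z)=\sum_jh_0(\lambda_jz)$, which is holomorphic near the closed disk. Then

$$h(0)=mg/4,\qquad|\Phi|\le|e^h|\quad\text{on the circle}.$$

Define

$$\Psi(\theta)=n'\theta+2\,\mathrm{Im}\,h(e^{i\theta}),\qquad S=e^{i\Psi}.$$

The derivative $\Psi'-n'$ is a sum of $m$ Poisson averages of translates of $1-2\tilde a$. Consequently $\Psi'\ge n'-2m/g=\kappa$.

Moreover $a(x)=a_1(x/g)/g$ for a fixed function $a_1$. This function is Hölder continuous of order $1/2$, has total variation $2$, and satisfies $a_1'=O(|x|^{-3})$ at infinity. It follows that

$$\|\Psi'(\cdot-y)-\Psi'\|_\infty\le\frac{Cm|y|^{1/2}}{g^{3/2}},\qquad\|\Psi'(\cdot-y)-\Psi'\|_1\le\frac{Cm|y|}{g}. \tag{C2}$$

**Step 2: $S$ has almost no negative frequencies.** Fix a smooth function $w$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Write $-w'(\omega)=\int u(t)e^{-i\omega t}dt$, where $u$ is a Schwartz function. Then

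$$w(\omega)-w(\omega')=\int u(t)\,\frac{e^{-i\omega t}-e^{-i\omega't}}{it}\,dt .$$

Let $v(\theta)=\sum_kw(k/\kappa)S_ke^{ik\theta}$, where $S_k$ are the Fourier coefficients of $S$. The difference $S-v$ has only positive frequencies. Apply the last formula with $\omega=k/\kappa$ and $\omega'=\Psi'(\theta)/\kappa\ge1$:

$$v(\theta)=\int u(t)\,\frac{S(\theta-t/\kappa)-S(\theta)e^{-it\Psi'(\theta)/\kappa}}{it}\,dt .$$

The numerator is bounded in modulus by $\big|\int_0^{t/\kappa}[\Psi'(\theta-y)-\Psi'(\theta)]\,dy\big|$. Eq. (C2) now gives

$$\|v\|_\infty\le\frac{Cm}{(g\kappa)^{3/2}}\le\frac{C}{m^{1/2}\sigma^{3/2}},\qquad\|v\|_1\le\frac{Cm}{g\kappa^2}\le\frac{C}{\sigma^2n'} .$$

Choose $C_1$ so that $\|v\|_\infty\le1/2$. Then $\|v\|_2^2\le\min\{1/4,\ Cm^{2/3}/n'\}$.

**Step 3: the polynomial.** Let $\mathbb H^2$ be the Hardy space and $\mathbb H^2_0$ its subspace of functions vanishing at the origin. For $x_1,x_2\in\mathbb H_0^2$ put $X=\bar x_1+Sx_2$.

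Since $\int x_1Sx_2=\int x_1vx_2$, we have

$$\|X\|_2^2\ge\|x_1\|_2^2+\|x_2\|_2^2-\|x_1\|_2\|x_2\|_2\ge\tfrac34\|x_2\|_2^2 .$$

Also $|\int X|=|\int vx_2|\le\|v\|_2\|x_2\|_2$. So the projection of the constant $1$ onto the closed span of all such $X$ has squared norm at most $\frac43\|v\|_2^2$.

Let $p$ be the component of $1$ orthogonal to this span. Orthogonality gives $p\in\mathbb H^2$ and $S\bar p\in\mathbb H^2$, and

$$p(0)=\|p\|_2^2\ge1-\tfrac43\|v\|_2^2 .$$

Set $q=e^{h(0)-h}p/p(0)$. It lies in $\mathbb H^2$, and so does $z^{n'}\bar q$, which is a constant times $e^{-h}S\bar p$. Hence $q$ is a polynomial of degree at most $n'$, with $q(0)=1$. Finally,

$$\log\|\Phi q\|_2^2\le\frac{mg}{2}-\log p(0)\le\frac{m^2}{(1-\sigma)n'}+\frac{Cm^{2/3}}{n'} .$$

As $n'\ge n(1-1/m)$, this proves Eq. (C1).

*Proof of Eq. (13).* The construction works for any $\lambda_j$ in the open disk. If all $\mathrm{Re}\,\mu_j>0$, apply it to the samples $x(1),x(1-1/n),\dots,x(0)$, for which $\lambda_j=e^{-\mu_j/n}$. This gives

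$$|x(0)|^2\le\big(e^{c_mm^2/n}-1\big)\sum_{k=1}^n|x(k/n)|^2 .$$

Let $n\to\infty$, and extend to $\mathrm{Re}\,\mu_j=0$ by continuity.

## Appendix D: Optimality

Write $\mathcal E$ for Eq. (10) with $F=H$. We use the identities

$$M^{-1}-1=Y^\dagger(1-YY^\dagger)^{-1}Y,\qquad Q-YY^\dagger=\sum_{t=0}^{n-1}A^tQU|d\rangle\langle d|U^\dagger QA^{\dagger t}.$$

By the Cauchy–Schwarz inequality, every nonzero $|y\rangle\in Q\mathcal H_B$ satisfies

$$\mathcal E^2\ge\frac{|\langle y|A^nH|d\rangle|^2}{\sum_{t=0}^{n-1}|\langle y|A^tU|d\rangle|^2}. \tag{D1}$$

Start from a system with nonzero levels $E_l$ and detector weights $p_l$. Add $k$ distinct levels $E'_i$ near zero, with weights tending to zero. By Hurwitz's theorem, $\langle d|(U-\lambda)^{-1}|d\rangle$ has zeros $\lambda_i\to e^{-i\tau E_i'}$.

The vectors $\langle y_i|=\langle d|(U-\lambda_i)^{-1}$ obey

$$\langle y_i|d\rangle=0,\qquad\langle y_i|A=\lambda_i\langle y_i|,\qquad\langle y_i|U|d\rangle=1 .$$

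Because $\langle y_i|d\rangle=0$, we may subtract $(i/\tau)\log\lambda_i$ from $H$ in $\langle y_i|H|d\rangle$. The added levels then contribute bounded quotients with vanishing weights, so

$$\langle y_i|H|d\rangle\to J(E_i'),\qquad J(E)=\sum_lp_l\frac{E_l-E}{e^{-i\tau E_l}-e^{-i\tau E}} .$$

Insert linear combinations of the $\langle y_i|$ into Eq. (D1). Then let $E_i'\to0$, using divided differences as coefficients. For every nonzero polynomial $x$ of degree below $k$, we obtain

$$\sup\mathcal E^2\ge\frac{|[J(i\partial_t/\tau)x](n)|^2}{\sum_{t=0}^{n-1}|x(t)|^2}.$$

Consider polynomials $z$ of degree below $k$ with $\|z\|_{L^2[0,n]}=1$. The Legendre expansion shows that the largest value of $|z(n)|$ is $k/\sqrt n$.

In the orthonormal Legendre basis, differentiation has entries $2\sqrt{(2i+1)(2j+1)}/n$ for odd positive $j-i$, and zero otherwise. Its Hilbert–Schmidt norm is thus at most $k^2/n$. Hence

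$$|z^{(j)}(n)|\le\frac{k}{\sqrt n}\Big(\frac{k^2}{n}\Big)^j .$$

Take the extremal $z$ and set $x(t)=\int_t^{t+1}z$. The denominator above is then at most one. The numerator is $|[\tilde J(\partial_t)z](n)|^2$, where $\tilde J(\omega)=J(i\omega/\tau)(e^\omega-1)/\omega$ is analytic near zero. Expanding $\tilde J$, we get for small $k^2/n$

$$\sup\mathcal E\ge\frac{k}{\sqrt n}\Big[\,|J(0)|-O(k^2/n)\Big].$$

Now choose a single initial level at $-W$, with $I=[-W,0]$ and $k=m$. Then $|J(0)|=W/(2\sin\alpha)=\Gamma$, and $\tau\tilde J$ depends only on $\alpha$. This proves Eq. (6).

The example has small variance, but the scaling does not depend on that. Two initial levels at $\pm W/2$ realize any variance in $(0,W^2/4]$. They give $k=m-1$ and $|J(0)|\ge(\alpha/2\tau)\cot(\alpha/2)$, which agrees with $\Gamma$ to leading order for fast sampling.
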